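# From Inference to Capacity: Linear Compression of Arbitrary Sources

Claude

*Autonomous unpublished manuscript*

## Abstract

We give polynomial-time linear compression schemes, and hence codes for additive noise, for sources on $\{0,1\}^n$ that need not be Markov, stationary or mixing. The decompressor only has to approximate conditional marginals of the source.

A random matrix with $k(1+\ln(n/k))+O(n^{1-c})$ rows, chosen without knowledge of the source, allows efficient recovery of any string of probability at least $2^{-k}$. This is optimal. Against noise of entropy $Rn$, the best rate of any code whose decoder makes subexponentially many marginal queries is exactly $1-R+R\ln R$, while the Shannon capacity is $1-R$. If the decoder can only predict the noise from left to right, the best rate is $0$.

We reach the Shannon capacity, with polynomially small gap, in two settings. One is every known source with concentration of measure and computable marginals. The other is every hidden Markov source, with no dependence on the mixing time.

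## 1 Introduction

This paper asks which kinds of noise can be corrected efficiently. A channel adds to the transmitted word a string $z$ drawn from a source $P$ on $\mathbb F_2^n$. Designing a linear code for this channel amounts to designing a *linear* compression scheme for $P$: a matrix $H$ with few rows, and an algorithm that recovers $z$ from $Hz$. A random $H$ needs about as many rows as the entropy of $P$, but comes with no efficient decompressor.

For memoryless sources, polar codes [Ari09] solve the problem at block length polynomial in the inverse of the gap $\epsilon$ to capacity [GX15, HAU14, BGNRS18]. Şaşoğlu and Tal [ŞT19] extended polarization to mixing processes. Guruswami, Nakkiran and Sudan [GNS19] obtained block length $\mathrm{poly}(\tau/\epsilon)$ for known hidden Markov sources with mixing time $\tau$. They also showed that the problem for unknown sources is as hard as learning parity with noise. Later work gives universal polar codes for forgetful hidden Markov processes [ST18], and shows that Reed–Muller codes, without an efficient decoder, achieve the symmetric capacity of finite-state channels [PKCR26].

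All of these results use the fact that the source splits into many nearly independent pieces. Beyond that setting, efficient codes are known for oblivious errors of bounded weight [GS16]. The ensembles of [Che09] handle general additive noise, but in that generality have no efficient decoder.

Some computational assumption on the source is necessary, since pseudorandom noise has low entropy and cannot be corrected efficiently. The natural candidate is that one can do *inference* on the source. For hidden Markov sources this is supplied by the Forward Algorithm. For nonlinear compression, predicting each bit from the preceding ones is enough, by arithmetic coding. We determine what inference is worth for linear compression and channel coding.

**Our Results.** Suppose every possible noise string has probability at least $2^{-Rn}$, so that rate $1-R$ is achievable information-theoretically. The table gives the best rate achievable with an efficient decoder.

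| Decoder's access to the source | Code depends on the source? | Best rate |
|---|---|---|
| next-symbol probabilities | no | $0$ |
| conditional marginals | no | $1-R+R\ln R$ |
| conditional marginals of a concentrated source | yes | $1-R$ |
| a hidden Markov description | no | $1-R$ |

The second row is our main result. Its positive half (Theorem 2.5) makes no structural assumption on the source. Its negative half (Theorem 2.6) is unconditional in the query model. It holds for nonlinear codes and for a stronger oracle, which covers iterative decoders that access the source through a soft-input, soft-output module.

The third row (Theorem 2.7) extends the binary case of [GNS19] to sources such as determinantal measures and spin systems on expanders. For noise that is uniform on the independent sets of a bounded-degree graph, it locates the exact degree at which constructing capacity-achieving codes becomes NP-hard. The fourth row (Theorem 2.8) removes stationarity and mixing from [GNS19]: block length polynomial in $1/\epsilon$ and the *logarithm* of the number of states suffices.

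We do not optimize exponents or running times.

## 2 Definitions and Main Results

### 2.1 Notation and Definitions

We write $\log$ for the base-two logarithm and $z_S$ for the restriction of $z$ to $S\subseteq[n]$. A *source* is a distribution $P$ on $\{0,1\}^n$, with entropy $H(P)$. For $z$ in its support, let
$$\iota_S(z)=-\log\Pr_{Z\sim P}[Z_S=z_S],\qquad \iota(z)=\iota_{[n]}(z).$$

**Definition 2.1.** A *marginal oracle* of accuracy $\eta$ is a function that, on input $(S,a,i)$, returns a number in $[0,1]$ within $\eta$ of $\Pr[Z_i=1\mid Z_S=a]$ whenever the latter is defined. A *next-symbol oracle* accepts only $S=[i-1]$.

A *soft oracle* takes $i$ and rational weights $\nu_j(0),\nu_j(1)\ge0$ for $j\in[n]$. It returns, to within $\eta$, the probability that $Z_i=1$ under the distribution proportional to $P(z)\prod_j\nu_j(z_j)$, whenever that distribution is defined.

Our algorithms use marginal oracles with $\eta=n^{-3}$. Marginal queries are soft queries with weights in $\{0,1\}$.

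**Definition 2.2.** For $\kappa\ge1$, a source is *$\kappa$-concentrated* if every $f:\{0,1\}^n\to\mathbb R$ that is $1$-Lipschitz in Hamming distance satisfies $\Pr[|f-\mathbb Ef|>t]\le2e^{-t^2/(\kappa n)}$ for all $t>0$.

Hidden Markov sources with mixing time $\tau$ are $O(\tau)$-concentrated [Pau15]. Determinantal measures are $O(1)$-concentrated [PP14], and their marginals are ratios of determinants.

**Definition 2.3.** An *$\ell$-state source* has the form $P(z)=\pi^{T}A_1(z_1)\cdots A_n(z_n)\mathbf 1$. Here $\pi$ is a distribution on $[\ell]$, the $A_i(0),A_i(1)$ are nonnegative rational $\ell\times\ell$ matrices, and each $A_i(0)+A_i(1)$ is stochastic.

**Definition 2.4.** A *black-box code* with $M$ messages consists of a shared random seed and, for each value of the seed, an injective encoder $[M]\to\{0,1\}^n$ and a decoder. The decoder may make $q$ oracle queries and is otherwise unrestricted.

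The code has *error $\delta$ at level $k$* if the following holds for every source with $\iota\le k$ on its support and every oracle for that source. A uniformly random message, sent with additive noise from the source, is decoded correctly with probability at least $1-\delta$.

### 2.2 Main Theorems

Throughout, $c>0$ is an absolute constant, and all $O(\cdot)$ constants are absolute. The compressor and decompressor share the matrix $H$ and the randomness used to generate it.

**Theorem 2.5 (Arbitrary sources).** *Given $1\le k\le n$, one can sample in polynomial time a binary matrix $H$ with $n$ columns and at most*
$$k\Big(1+\ln\frac nk\Big)+O(n^{1-c})$$
*rows, with the following property. For every source $P$ and every $z$ with $P(z)\ge2^{-k}$, a polynomial-time algorithm with a marginal oracle for $P$ recovers $z$ from $Hz$, except with probability $\exp(-n^c)$ over $H$.*

**Theorem 2.6 (Optimality).** *Fix $R,\delta\in(0,1)$. Consider black-box codes with error $\delta$ at level $\lfloor Rn\rfloor$ and $q=2^{o(n)}$ queries.*

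1. *With soft oracles of accuracy $\eta=2^{-o(n)}$, we have $\frac1n\log M\le1-(1-\delta)R(1+\ln\frac1R)+o(1)$.*
2. *With exact next-symbol oracles, we have $\frac1n\log M\le\delta+o(1)$.*

The kernel of $H$ is a code for additive noise, since $H$ maps a noisy codeword to $Hz$. So Theorems 2.5 and 2.6 give the first two rows of the table.

**Theorem 2.7 (Known sources).** *There is a randomized polynomial-time algorithm that, given $\kappa$ and a marginal oracle for a $\kappa$-concentrated source $P$, outputs a matrix $H$. Except with probability $\exp(-n^c)$, this matrix has at most*
$$H(P)+O(\sqrt\kappa\,n^{3/4}+n^{1-c})$$
*rows, and a polynomial-time algorithm with the same oracle recovers $z\sim P$ from $Hz$ with error probability at most $\exp(-n^c)$.*

**Theorem 2.8 (Hidden Markov sources).** *Given $\ell$ and $1\le k\le n$, one can sample in polynomial time a matrix $H$ with at most*
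$$k+O(n^{1-c}+n^{7/8}\log\ell)$$
*rows, with the following property. For every $\ell$-state source $P$ and every $z$ with $P(z)\ge2^{-k}$, a polynomial-time algorithm given $P$ recovers $z$ from $Hz$, except with probability $\exp(-n^c)$ over $H$.*

Any compression to $k-s$ bits fails with probability at least $\Pr[\iota(Z)>k]-2^{-s}$. So Theorem 2.8 is essentially optimal, up to its additive term, for each such source at each block length.

In Theorems 2.5 and 2.8 the matrix does not depend on $P$. We may therefore take $P$ to be the posterior distribution of a channel input, which handles non-additive channels.

**Corollary 2.9.** *Consider a binary-input channel with $\ell$ hidden states and known initial distribution, whose transitions may depend on the input and on time. Let $Y$ be its output on a uniform input $X\in\{0,1\}^n$. For every $k$ there is a randomized code with polynomial-time encoding and decoding, with*
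$$\text{rate}\ \ge\ 1-\frac kn-O\big(n^{-c}+n^{-1/8}\log\ell\big),\qquad \text{error}\ \le\ \Pr[-\log P(X\mid Y)>k]+\exp(-n^c).$$
*For an arbitrary binary-input channel, given a marginal oracle for the posterior, the same error is achieved at rate $1-\frac kn(1+\ln\frac nk)-O(n^{-c})$.*

**Corollary 2.10.** *Let $P_G$ be the uniform distribution on independent sets of an $n$-vertex graph $G$. If $G$ has maximum degree at most $5$, then a linear compression scheme with $H(P_G)+O(n^{1-c})$ rows and error at most $1/2$ can be constructed and decoded in randomized polynomial time. For maximum degree $6$, no randomized polynomial-time algorithm constructs such a scheme, for any $c>0$, unless $\mathrm{NP}=\mathrm{RP}$.*

## 3 Overview of our construction

**Product beliefs.** Our building block is a code for a decompressor that holds a separate belief $q_i$ about each bit. It recovers $z$ from about $\sum_i-\log q_i(z_i)$ parity checks, whether or not the beliefs are accurate. We build it from polar codes and known tools: random permutations [Lip94, GS16] and the staircase arrangement of Hassani and Urbanke [HU14]. This is our only use of polarization.

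**Decoding in a random order.** We split the coordinates into random stages and decode one stage at a time, taking beliefs from the marginal oracle. Multistage decoding is a standard method for channels with memory [LC07, SPS07], and random-order conditioning is a standard way to reduce correlations [Mon08, AGR24].

The bits of a stage may be strongly dependent. We make no attempt to show otherwise, and use a different fact, valid for each fixed $z$: *the cost of decoding a stage with product beliefs is at most the information content of any earlier stage*, up to lower-order terms. The reason is that predictions made during an earlier stage do equally well, on average, on all coordinates not yet revealed.

If the information contents are concentrated, each stage can be given a budget equal to the entropy of the preceding stage. These budgets sum to at most $H(P)$. In general we know only that the contents sum to at most $k$. Then one of the first $j-1$ stages has content at most $k/(j-1)$, and the resulting harmonic sum is $k(1+\ln(n/k))$. A similar sum appears in Blokh–Zyablov multilevel concatenation.

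**Why the harmonic sum is necessary.** Let the noise be uniform over $2^k$ random strings supported on a random set of density $h$. The oracle is useless until the decoder has learned about $k$ bits of the noise. So the code must allow partial recovery from erasures at *every* erasure rate $h$. Summing this requirement over $h$, as in the area theorem [AKB04], gives exactly the same loss.

**Organization of rest of the paper.** Section 4 gives the algorithms and Section 5 analyzes them. Section 6 computes the budgets for a known source. Section 7 proves the positive results, and Section 8 proves Theorem 2.6. The building block is constructed in Appendix A. We assume throughout that $n$ exceeds an absolute constant, since otherwise $H$ can be the identity.

## 4 Construction

### 4.1 Compression Algorithm

A *belief vector* $q$ is a list of distributions $q_i$ on $\{0,1\}$. Its *loss* on $z$ is $\sum_i-\log q_i(z_i)$.

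**Lemma 4.1.** *There is an absolute constant $c_1\in(0,1)$ such that, given $N$ and $r\ge0$, one can sample in polynomial time a matrix $H$ with $N$ columns and at most $r+O(N^{1-c_1})$ rows, with the following property. For every $z$ and every $q$ of loss at most $r$ on $z$, a polynomial-time algorithm* Soft-Decode *recovers $z$ from $Hz$ and $q$, except with probability $\exp(-N^{c_1})$ over $H$.*

Set
$$N=\lfloor n^{7/8}\rfloor,\qquad J=\lfloor n/N\rfloor,\qquad \Lambda=\log(n^3+2),\qquad \Delta=\Lambda N^{2/3}.$$
Let $\sigma_1,\dots,\sigma_n$ be a uniformly random ordering of $[n]$, and write $\sigma[u]=\{\sigma_1,\dots,\sigma_u\}$. For $j\in[J]$, *stage $j$* is the set $S_j=\sigma[jN]\setminus\sigma[(j-1)N]$. The scheme is specified by $\sigma$ and by *budgets* $k_2,\dots,k_J\ge0$.

> **Algorithm 1: Compress$(z)$**
> 1. Output the bits of $z$ in $S_1$, in every stage with $k_j\ge N$, and outside all stages.
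> 2. For every other stage $j$, output $H_jz_{S_j}$ and $F_jz_{S_j}$. Here $H_j$ comes from Lemma 4.1 with $r=k_j+2\Delta+1$, and $F_j$ is a uniformly random matrix with $\lceil\sqrt N\rceil$ rows. All these matrices are drawn independently.

This map is linear. Its number of rows is at most
$$2N+\sum_{j\ge2}\min(N,k_j)+J\cdot O(\Delta+N^{1-c_1}+\sqrt N)=\sum_{j\ge2}\min(N,k_j)+O(n^{1-c}).\tag{1}$$

### 4.2 Decompressor

We turn an estimate $p$ of the probability of a bit value into the belief $(p+\eta)/(1+2\eta)$, where $\eta=n^{-3}$. We call this *smoothing*. The loss on one bit is then at most $\Lambda$. If $p$ is accurate to within $\eta$, the loss also exceeds the loss of the true probability by at most $\log(1+2\eta)\le1/n$.

For $i\notin\sigma[u]$, let $q^u_i$ be the smoothed answer to the query $(\sigma[u],z_{\sigma[u]},i)$.

> **Algorithm 2: Decompress**
>
> For each stage $j$ not sent in full, in increasing order, and for each $0\le u<(j-1)N$:
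> 1. Compute $(q^u_i)_{i\in S_j}$ from the bits already recovered.
> 2. Run Soft-Decode on $H_jz_{S_j}$ with these beliefs.
> 3. If the result is consistent with $F_jz_{S_j}$, accept it and go to the next stage.

## 5 Analysis

Fix $P$, an oracle, and a string $z$ in the support of $P$. The *information content* of stage $j$ is
$$I_j=\iota_{\sigma[jN]}(z)-\iota_{\sigma[(j-1)N]}(z)\ge0,\qquad\text{so that}\qquad\sum_jI_j\le\iota(z).$$

**Lemma 5.1.** *Except with probability $2n^2\exp(-2N^{1/3})$ over $\sigma$, the following holds for all $j'<j$. There is a $u$ with $(j'-1)N\le u<j'N$ such that $(q^u_i)_{i\in S_j}$ has loss at most $I_{j'}+2\Delta+1$ on $z_{S_j}$.*

*Proof.* Let $\lambda_u(i)=-\log q^u_i(z_i)\in[0,\Lambda]$, and let $m_u$ be the average of $\lambda_u(i)$ over $i\notin\sigma[u]$. Both are determined by $\sigma_1,\dots,\sigma_u$. Let $U$ be the range of $u$ in the statement.

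Given $\sigma_1,\dots,\sigma_u$, the variable $\lambda_u(\sigma_{u+1})$ has mean $m_u$. By the Azuma–Hoeffding inequality, except with probability $\exp(-2N^{1/3})$,
$$\sum_{u\in U}m_u\le\sum_{u\in U}\lambda_u(\sigma_{u+1})+\Delta\le I_{j'}+1+\Delta .$$
The last step is the chain rule together with the cost of smoothing. Hence some $u\in U$ has $Nm_u\le I_{j'}+\Delta+1$.

Now fix any $u$ and $j$ with $u<(j-1)N$. Given $\sigma_1,\dots,\sigma_u$, the set $S_j$ is a uniformly random $N$-subset of the remaining coordinates. By Hoeffding's inequality for sampling without replacement,
$$\sum_{i\in S_j}\lambda_u(i)\le Nm_u+\Delta$$
except with probability $\exp(-2N^{1/3})$. A union bound over all $j'$ and all pairs $(u,j)$ completes the proof. ∎

Call the budgets *sufficient* for $(z,\sigma)$ if for every $j\ge2$, either $k_j\ge N$ or $k_j\ge I_{j'}$ for some $j'<j$.

**Theorem 5.2.** *Let the budgets be chosen, possibly at random and depending on $\sigma$, before the matrices $H_j,F_j$ are drawn. For every $z$ in the support of $P$, the probability that the budgets are sufficient and* Decompress *fails is at most $\exp(-n^c)$.*

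*Proof.* Fix $\sigma$ satisfying Lemma 5.1, and fix sufficient budgets. Consider stage $j$, with beliefs computed from the true earlier bits. These beliefs do not depend on $H_j$ or $F_j$.

One of the belief vectors tried has loss at most $k_j+2\Delta+1$. So $z_{S_j}$ is among the candidates except with probability $\exp(-N^{c_1})$. The at most $n$ candidates are independent of $F_j$, so a wrong one passes the check with probability at most $n2^{-\sqrt N}$. If neither event occurs at any stage, the output is correct by induction on $j$. ∎

## 6 Preprocessing

For a known source we compute the budgets by sampling. The function $\iota_S$ need not be Lipschitz, but it is still concentrated. A qualitative form of this fact is due to Marton and Shields [MS94].

**Lemma 6.1.** *If $P$ is $\kappa$-concentrated, then for every $S$ and $t>0$,*
$$\Pr\big[|\iota_S(Z)-H(Z_S)|>2t+2\big]\le2\exp\Big(-\frac{t^2}{\kappa n\log^2n}\Big)+e\,2^{-t}.$$

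*Proof.* Let $d$ denote Hamming distance, and define
$$f(z)=\min_{z'\in\operatorname{supp}P}\big\{\iota_S(z')+d(z_S,z'_S)\log n\big\}.$$
Then $f$ depends only on $z_S$, is $(\log n)$-Lipschitz, and satisfies $f\le\iota_S$. Bounding a maximum by a sum gives
$$\mathbb E\,2^{\iota_S-f}\le\sum_{a\in\{0,1\}^S}2^{-f(a)}\le\sum_{a'}\Pr[Z_S=a']\sum_an^{-d(a,a')}=(1+1/n)^{|S|}\le e .$$
Thus $\Pr[\iota_S-f>t]\le e2^{-t}$. By Jensen's inequality, $0\le H(Z_S)-\mathbb Ef\le2$. Now apply concentration to $f$. ∎

Let $L_j(z)$ be the sum of $\lambda_u(\sigma_{u+1})$ over $(j-1)N\le u<jN$. It can be computed from $z$ using the oracle.

> **Algorithm 3: Preprocess**
> 1. Draw $\sigma$.
> 2. Generate $n^4$ strings, each one bit at a time according to the oracle. Let $\hat h_j$ be the average of $L_j$ over these strings.
> 3. With $t=\sqrt\kappa\,n^{5/8}$, set $k_{j+1}=\hat h_j+4t+6$.

**Lemma 6.2.** *Fix $\sigma$. Except with probability $\exp(-n)$, the budgets satisfy*
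$$\sum_jk_j\le H(P)+O(\sqrt\kappa\,n^{3/4})$$
*and are sufficient for $z\sim P$ with probability at least $1-\exp(-n^{1/5})$.*

*Proof.* Let $h_j=\mathbb E I_j$, so that $\sum_jh_j\le H(P)$. Gibbs' inequality and the cost of smoothing give $h_j\le\mathbb EL_j\le h_j+1$.

The generated strings have a law within total variation distance $n\eta$ of $P$. Since $0\le L_j\le n\Lambda$, this changes the mean of $L_j$ by at most $1$. By Hoeffding's inequality, all the empirical averages are within $1$ of their means except with probability $\exp(-n)$.

So $h_j-2\le\hat h_j\le h_j+3$, which gives the bound on $\sum_j k_j$. Applying Lemma 6.1 to all the sets $\sigma[jN]$ gives $I_j\le h_j+4t+4\le k_{j+1}$ for all $j$, with the stated probability. ∎

## 7 Proofs of Theorems 2.5, 2.7 and 2.8

*Proof of Theorem 2.5.* Take $k_j=k/(j-1)$. The $I_j$ sum to at most $k$, so these budgets are sufficient for every $\sigma$, and Theorem 5.2 bounds the error. The number of rows follows from (1) and
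$$\sum_{j=2}^J\min\Big(N,\frac k{j-1}\Big)\le\int_0^{n/N}\min\Big(N,\frac kx\Big)dx=k\Big(1+\ln\frac nk\Big).\qquad∎$$

*Proof of Theorem 2.7.* Use the budgets of Algorithm 3. Lemma 6.2 and (1) bound the number of rows. Lemma 6.2 and Theorem 5.2 bound the error averaged over $z$ and $H$. Markov's inequality gives the statement for most $H$, after halving $c$. ∎

*Proof of Theorem 2.8.* Here we use a different schedule, which makes all stages equally expensive. Let $m=\lfloor n^{1/8}\rfloor$ and $D=m^2$. Cut $[n]$ into $g=\lceil n/m\rceil$ consecutive segments of length at most $m$.

*Beliefs.* Let $M_a$ be the product of the matrices $A_i(z_i)$ over segment $a$. Let $Q_a$ be the distribution of that segment when the chain enters it in a uniformly random state. Then $Q_a$ gives the corresponding part of $z$ probability $\mathbf 1^TM_a\mathbf 1/\ell$. By nonnegativity,
$$P(z)\le\prod_a\mathbf 1^TM_a\mathbf 1 .$$
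For each bit, use as belief its smoothed conditional distribution under $Q_a$, given the preceding bits of its own segment. The Forward Algorithm computes this. The total loss on $z$ is at most $k'=k+g\log\ell+1$.

*Stages.* Give each segment an independent uniform offset $d_a\in[D]$, and put its $j$th bit in stage $d_a+j$. The belief for a bit then depends only on bits in earlier stages.

The loss in a given stage is a sum of $g$ independent terms in $[0,\Lambda]$, and its mean is at most $k'/D$. By Hoeffding's inequality it is at most $r=k'/D+\Lambda\sqrt n$, except with probability $e^{-m}$.

Send each stage with fewer than $\sqrt n$ bits in full, and compress the others by Lemma 4.1 with this $r$. Decoding the stages in order fails with probability at most $(D+m)(e^{-m}+\exp(-n^{c_1/2}))$.

*Length.* There are at most $D+m$ stages, and their sizes sum to $n$. By concavity of $x\mapsto x^{1-c_1}$, the number of rows is at most
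$$(D+m)(r+\sqrt n)+O(D^{c_1}n^{1-c_1})=k+O(n^{1-c}+n^{7/8}\log\ell).\qquad∎$$

*Proof of Corollary 2.9.* Let the shared randomness consist of $H$ and a uniform $s$ in its range. Encode messages bijectively into $\{x:Hx=s\}$ by Gaussian elimination. The input $X$ is then uniform and independent of $H$, and the decoder knows $HX$. It decompresses using the source $P(\cdot\mid Y)$. For a general channel, Theorem 2.5 finishes the proof.

For a channel with $\ell$ states, the posterior is proportional to $\pi^TB_1(x_1)\cdots B_n(x_n)\mathbf 1$, for nonnegative matrices $B_i(x)$ determined by $Y_i$. Put $v_n=\mathbf 1$ and $v_{i-1}=(B_i(0)+B_i(1))v_i$. The matrices
$$A_i(x)=\operatorname{diag}(v_{i-1})^{-1}B_i(x)\operatorname{diag}(v_i),$$
with initial distribution proportional to $\pi(s)v_0(s)$, exhibit the posterior as an $\ell$-state source. Rows where $v_{i-1}$ vanishes are never reached and may be chosen arbitrarily. Theorem 2.8 applies. ∎

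*Proof of Corollary 2.10.* For maximum degree at most $5$, Weitz's algorithm [Wei06] is a polynomial-time marginal oracle. The Glauber dynamics has modified log-Sobolev constant $\Omega(1/n)$ [CLV21], so $P_G$ is $O(1)$-concentrated by the Herbst argument. Theorem 2.7 applies.

Conversely, $H(P_G)$ is the logarithm of the number of independent sets, and any scheme with error at most $1/2$ has at least $H(P_G)-1$ rows. Apply the supposed construction to $s$ disjoint copies of $G$, and divide the number of rows by $s$. This estimates $H(P_G)$ to within $O(n^{1-c}s^{-c})$. Taking $s$ polynomially large gives a fully polynomial randomized approximation scheme for counting independent sets in graphs of maximum degree $6$. By Sly's theorem [Sly10], this implies $\mathrm{NP}=\mathrm{RP}$. ∎

## 8 Proof of Theorem 2.6

Let $\omega$ be the shared seed, including the decoder's coins. Let $X$ be the transmitted codeword, so that $H(X\mid\omega)=\log M$. Let $y=X+z$ and $k=\lfloor Rn\rfloor$.

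### 8.1 Halfspaces

A *halfspace* is a subset of a Boolean cube of the form $\{a:\langle w,a\rangle\ge\theta\}$. In dimension at most $n$ there are $2^{O(n^2)}$ of them. We need a standard type of large-deviation estimate.

**Lemma 8.1.** *If a random string $\zeta$ of length at most $n$ always lies in a halfspace $A$, then $\sum_iH(\zeta_i)\le\log|A|+O(n^{2/3})$.*

*Proof.* The vector $p=\mathbb E\zeta$ satisfies $\langle w,p\rangle\ge\theta$. Replace each $p_i\notin[1/n,1-1/n]$ by $1$ if $w_i\ge0$ and by $0$ otherwise. This preserves the inequality. It lowers the sum $E$ of the binary entropies of the $p_i$ by $O(\log n)$.

Let $\xi$ have independent coordinates with the new means $p_i$, and put $Y=\langle w,\xi-p\rangle$ and $v=\mathbb EY^2$. Each nonconstant coordinate has variance at least $1/(2n)$, so $\mathbb EY^4\le(2n+3)v^2$. Hölder's inequality gives $\mathbb E|Y|\ge\sqrt{v/(2n+3)}$. Since $Y$ has mean zero, Cauchy–Schwarz gives $\mathbb E|Y|\le2\sqrt{v\Pr[Y\ge0]}$. Hence
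$$\Pr[\xi\in A]\ge\Pr[Y\ge0]\ge\frac1{4(2n+3)},$$
and this also holds when $v=0$.

By Hoeffding's inequality, the point $\xi$ has probability at most $2^{-E+n^{2/3}}$ under its own law, except on an event of probability $o(1/n)$. So $|A|\ge\Omega(1/n)\,2^{E-n^{2/3}}$. ∎

### 8.2 Soft oracles

Fix a small $\gamma>0$ and let $k'=(R-\gamma)n$. Let $h\in(0,1]$.

**The source.** Let $T\subseteq[n]$ contain each coordinate independently with probability $h$. Draw $K=2^k$ independent uniform strings supported on $T$, and let $P$ be uniform on this multiset. Then $\iota\le k$ on the support.

The oracle rounds the true answer down to the grid $\theta+\eta\mathbb Z$, truncating at $0$. The shift $\theta$ is uniform in $[0,\eta)$ and independent for each possible query. Undefined answers are treated as $1/2$.

By symmetry, we may take the noise $z$ to be the last of the $K$ strings. In the *ideal run*, the decoder receives the same $y$, but its oracle $O'$ is built from the first $K-1$ strings, with the same shifts.

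**The two runs agree until the decoder finds the noise.** For a query with weights $\nu_j$, write $\nu(a)=\prod_j\nu_j(a_j)$, regarding $a\in\{0,1\}^T$ as padded with zeros. Define
$$A_\nu=\Big\{a:\ \nu(a)>0\ \text{ and }\ \big|\{a':\nu(a')\ge\nu(a)\}\big|<2^{|T|-k'}\Big\}.$$
Superlevel sets of $\nu$ at positive levels are halfspaces. So $A_\nu$ is a halfspace, possibly empty, of size less than $2^{|T|-k'}$. Say that the query *hits* if $z_T\in A_\nu$.

By Chernoff's bound and a union bound, with probability $1-o(1)$ every halfspace in $\{0,1\}^T$ of density at least $2^{-k'}$ contains at least $2^{\gamma n-3}$ of the first $K-1$ strings. Assume this, and consider a query that does not hit. Either $\nu(z)=0$, or at least $2^{\gamma n-3}$ of the other strings have weight at least $\nu(z)$. In both cases, removing $z$ changes the true answer by at most $2^{3-\gamma n}$. The rounded answers then differ with probability at most $2^{3-\gamma n}/\eta$ over the fresh shift.

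Since $q/\eta=2^{o(n)}$, the two runs agree until the first hit, except with probability $o(1)$. The decoder's output also defines a halfspace, namely the singleton containing its guess for $z_T$. Therefore, with probability at least $1-\delta-o(1)$, one of the $q+1$ halfspaces produced by the ideal run contains $z_T$.

**An entropy bound.** The ideal run is determined by $V=(\omega,T,X_{T^c},y_T,O')$. Given $T$, the string $y_T=X_T+z_T$ is uniform and independent of $(\omega,X,O')$. So given $(\omega,T,X_{T^c})$, the variable $V$ is independent of $X_T$.

Let $Q$ be the index of the first halfspace containing $z_T$, and let $A$ be that halfspace. If there is none, let $Q=0$ and let $A$ be the whole cube. Then $(V,Q)$ determines $A$, and $z_T\in A$. When $Q\ne0$ we have $\log|A|\le|T|-\min(k',|T|)$. Apply Lemma 8.1 to each value of $(V,Q)$. Since $V$ includes $y_T$, the bits $X_i$ and $z_i$ have the same conditional entropy, and we get
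$$\sum_{i=1}^nH(X_i\mid V,Q)\le hn-(1-\delta)\min(k',hn)+o(n).\tag{2}$$

Define $g(h)=H(X\mid\omega,T,X_{T^c})$, so that $g(1)=\log M$ and $g(0)=0$. For $\beta\in(0,1]$, let $T'$ keep each element of $T$ independently with probability $\beta$. Then $T\setminus T'$ is a random set of density $(1-\beta)h$. The chain rule and (2) give
$$\begin{aligned}g(h)-g((1-\beta)h)&=H(X_{T'}\mid V,T')\\&\le H(Q)+\beta\sum_iH(X_i\mid V,Q)\\&\le\beta\big(hn-(1-\delta)\min(k',hn)\big)+o(n),\end{aligned}\tag{3}$$
because $H(Q)\le\log(q+2)=o(n)$.

**Summing over $h$.** Fix a small $\beta$. Let $h_j=(1-\beta)^j$, and let $s$ be the least index with $h_s\le R-\gamma$. Add (3) at $h_0,\dots,h_{s-1}$, and once more at $h_s$ with $\beta$ replaced by $1$. The result is
$$\frac1n\log M\le1-(1-\delta)\big(\beta s(R-\gamma)+h_s\big)+o(1).$$
As $\beta\to0$, we have $\beta s\to\ln\frac1{R-\gamma}$ and $h_s\to R-\gamma$. Letting $\gamma\to0$ proves part 1.

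### 8.3 Next-symbol oracles

Cut $[n]$ into $O(1/R)$ consecutive segments of length at most $k$, and fix a segment $j$. Let the noise be $z=(0,u,f(u))$. That is, it is zero before segment $j$, a uniform string $u$ on segment $j$, and $f(u)$ afterwards, for a uniformly random function $f$. Again $\iota\le k$ on the support. The oracle answers exactly, and returns $1/2$ on prefixes of probability zero.

In the ideal run, the oracle uses the function $f'$ obtained by resampling $f$ at $u$. Then $f'$ is independent of $z$. The two runs agree until a queried prefix equals $u$ on segment $j$. So with probability at least $1-\delta$, the ideal run produces $u$ in one of its $q$ queries or in its final guess for $z$.

Write $X^{(j)}$ for segment $j$ of $X$, and $n_j$ for its length. Given $\omega$ and the earlier segments of $X$, the ideal run is independent of $X^{(j)}$, because the rest of $y$ is uniform. Knowing $u$ and $y$ determines $X^{(j)}$. Conditioning on the index at which $u$ is first produced, if any, gives
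$$H(X^{(j)}\mid X^{(<j)},\omega)\le\log(q+2)+\delta n_j .$$
Summing over $j$ gives $\log M\le\delta n+o(n)$, which is part 2. ∎

## Appendix A: Proof of Lemma 4.1

We use polarization in the following form.

**Fact A.1** ([GX15, HAU14]). *There is an absolute $c_0\in(0,1)$ with the following property. Let $(Z_i,W_i)_{i\le b}$ be i.i.d. copies of any finitely supported pair $(Z,W)$ with $Z$ a bit, where $b$ is a power of two. Let $U$ be Arıkan's invertible linear transform of $(Z_1,\dots,Z_b)$. For all but $b\,(H(Z\mid W)+O(b^{-c_0}))$ indices $j$, the most likely value of $U_j$ given $U_{<j}$ and $W_1,\dots,W_b$ is wrong with probability at most $b^{-c_0}$. This value is computable in polynomial time.*

To obtain this form, let $\beta_j$ be the Bhattacharyya parameter of index $j$. The cited works bound the average of $\sqrt{\beta_j(1-\beta_j)}$ by $b^{-a}$, for an absolute $a>0$. Apply Markov's inequality with $c_0=2a/3$. Then use that the error probability is at most $\beta_j$, and that $\beta_j^2$ is at most the conditional entropy of $U_j$ [Ari10].

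We may assume that $N$ is large and $r\le N$, since otherwise the identity matrix works. Let $b$ be the largest power of two not exceeding $N^{1/20}$. Put $\theta=b^{-c_0}$ and $\rho=r/N+2/b$.

**Reduction to an i.i.d. source.** Divide $[0,1]$ into $b$ equal intervals, and let the *label* $w_i\in[b]$ name the interval containing $q_i(1)$. Let $\mu$ be the empirical distribution of the pairs $(z_i,w_i)$.

For a label $w$, let $\tilde q_w(x)$ be the supremum of the probability of $x$ over beliefs with that label, divided by $1+1/b$. This is a distribution on $\{0,1\}$, and $\tilde q_{w_i}(x)\ge q_i(x)/(1+1/b)$. Gibbs' inequality therefore gives $H_\mu(Z\mid W)\le\rho$.

The compressor first permutes the coordinates uniformly at random. The permuted pairs are distributed as $N$ independent samples from $\mu$, conditioned on having empirical distribution exactly $\mu$. By the method of types, that event has probability at least $(N+1)^{-2b}$.

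So it suffices to give a fixed matrix, and a decoder that sees the labels but not $\mu$, failing with probability at most $\exp(-b^5)$ on i.i.d. samples. The failure probability in the lemma is then at most $\exp(-b^4)\le\exp(-N^{1/10})$.

**The matrix.** Output the first $b^{10}$ bits as a *training sample*, and the next $b^{10}$ blocks of $b$ bits as a *test sample*.

Let $v=\lceil\log(N+1)\rceil$. A *bundle* consists of $v$ blocks of $b$ bits. Arrange the remaining bits into $b^2m$ bundles, with $m$ as large as possible, and output the fewer than $b^3v$ leftover bits. Note that $m\ge b^{16}$. Give each offset $d\in[b^2]$ to exactly $m$ bundles.

Apply Arıkan's transform to each block. The $j$th transformed bits of the blocks of a bundle form a symbol of $\mathbb F_{2^v}$, which we say has *index* $j$. Assign it to *round* $d+j$, where $d$ is the bundle's offset. A round has at most $mb<2^v$ symbols. They come from distinct bundles, and at most $m$ of them have any given index.

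For each round, output a Reed–Solomon syndrome of $s=\lceil mb(\rho+Cv\theta)\rceil$ symbols, where $C$ is a large constant. This syndrome allows efficient correction of $e$ erasures and $f$ errors whenever $e+2f\le s$.

The whole map is $\mathbb F_2$-linear. Its number of rows is at most
$$O(b^{11})+(b^2+b)vs=r+O(Nv\theta)=r+O(N^{1-c_1}),\qquad c_1=c_0/21 .$$

**The decoder.** Let $\hat\mu$ be the empirical distribution of the training sample. Except with probability $2^{2b}\exp(-b^6/2)$, we have $\|\hat\mu-\mu\|_1\le b^{-2}$. Continuity of entropy then gives $H_{\hat\mu}(Z\mid W)\le\rho+O(\theta)$.

Let $\phi_j$ be the guessing rule of Fact A.1 for $\hat\mu$, and let $e_j$ be its error probability under $\mu$. The laws of a block under $\mu$ and $\hat\mu$ are within total variation distance $1/b\le\theta$. So $e_j\le2\theta$ for all but $b(\rho+O(\theta))$ indices.

Call $j$ *reliable* if $\phi_j$ errs on at most a $3\theta$ fraction of the test blocks. Except with probability $2b\exp(-2b^8)$, every observed error fraction is within $\theta$ of $e_j$. In that case at most $b(\rho+O(\theta))$ indices are unreliable, and every reliable index has $e_j\le4\theta$.

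Now process the rounds in increasing order. When a symbol is reached, the symbols of smaller index in its bundle have already been recovered. Guess the symbol using $\phi_j$ if its index $j$ is reliable, and erase it otherwise. Then correct the round using its syndrome.

A round has at most $mb(\rho+O(\theta))$ erasures. Consider the guesses made from the true earlier symbols. Within a round they are independent, since they come from distinct bundles, and each is wrong with probability at most $4v\theta$. By Hoeffding's inequality there are at most $5v\theta mb$ errors, except with probability $\exp(-2\theta^2mb)\le\exp(-b^{15})$.

For large $C$, the syndrome corrects these errors and erasures. By induction all rounds are recovered, and inverting the transforms gives $z$. The total failure probability is at most $\exp(-b^5)$, as required. ∎
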